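\documentclass[10pt,centertags]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\epsilon}
\newcommand{\pa}{\partial}
\newcommand{\conv}{\star}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}

\begin{document}

\title[Equilibrium potentials and stationary measures]{Equilibrium
potentials and the harmonicity of quasiconformal measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

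\begin{abstract}
Connell and Muchnik proved that a continuous quasiconformal measure
carried by the radial limit set of a group of isometries of a
$\delta$-hyperbolic space is stationary for some random walk on the
group. We give a short proof. The required positive sums of
Radon--Nikodym derivatives come from minimizing a quadratic function
of finitely many variables, and they are estimated by a maximum
principle which is immediate from hyperbolicity. This proof uses no
shadow lemma, covering theorem or regularity of the measure, and the
auxiliary hypotheses of the original theorem disappear. We then deduce
their second theorem: for convex cobounded actions the walk can be
chosen so that the given measure is its Poisson boundary. The
deduction needs neither entropy theory nor their CAT$(-\kappa)$ and
Lipschitz assumptions.
\end{abstract}
\maketitle

Let $\nu$ be normalized Lebesgue measure on the boundary circle of the
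disk model of $\mathbb H^2$. An isometry $\ga$ carries $\nu$ to a
measure whose density is the Poisson kernel
$$z\mapsto \frac{1-|x|^2}{|z-x|^2},\qquad x=\ga(0).$$
These kernels average to $1$ when $x$ runs over a circle centered at
$0$. It is much less obvious that they can be averaged to $1$ when $x$
is confined to the nonzero points of the orbit of a lattice. That they
can is a case of Furstenberg's discretization theorem for lattices in
semisimple Lie groups \cite{Fu71}.

To put this in general terms, let a group $\Ga$ act on a space $\La$
with a probability measure $\nu$ whose null sets it preserves. For a
measure $\mu$ on $\Ga$ write $\mu\conv\nu=\int\ga\nu\,d\mu(\ga)$, where
$\ga\nu$ is the image of $\nu$ under $\ga$. If $\mu\conv\nu=\nu$, then
$\nu$ is called \emph{$\mu$-stationary}. In that case the Poisson
formula
$$h_\phi(g)=\int_\La\phi\;d(g\nu),\qquad \phi\in L^\infty(\La,\nu),$$
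produces bounded functions on $\Ga$ which are \emph{$\mu$-harmonic},
meaning that $h(g)=\int h(g\ga)\,d\mu(\ga)$ for all $g$. Following
\cite{CM1}, we call $(\La,\nu)$ a \emph{$\mu$-boundary} if
$\phi\mapsto h_\phi$ is isometric. It is the \emph{Poisson boundary}
if, in addition, every bounded Borel $\mu$-harmonic function arises in
this way.

Connell and Muchnik \cite{CM1} showed that a large class of measures on
the boundaries of hyperbolic spaces are stationary. Their method is to
subtract from a given function, again and again, a positive
combination of the derivatives $d(\ga\nu)/d\nu$ which lies below it and
has comparable mass. Positive sums of Poisson kernels on the circle had
been studied earlier by Hayman and Lyons \cite{HL} and by Bonsall and
Walsh \cite{BW}. The method of \cite{CM1} has since been extended to
Gibbs measures \cite{CM2}, refined to give exponential moments for
convex cocompact groups by Li \cite[Appendix]{LNP} and Leclerc
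\cite{Le}, and adapted to the Thurston measure by Eskin and Rafi
\cite{ER}.

Our purpose is to give short proofs of the two main theorems of
\cite{CM1}. Below, $\La$ and $\La_r$ are the limit set and the radial
limit set of $\Ga$. The definitions are recalled in Section
\ref{sec:background}.

\begin{theorem}[Stationarity]\label{thm:stat}
Let $\Ga$ be a group of isometries of a $\delta$-hyperbolic metric
space $X$, and let $\alpha>0$. Let $\nu$ be a continuous
$\alpha$-quasiconformal measure on $\La$ for which $\La_r$ has full
measure. If $\nu'=F\nu$, where $F$ is lower semicontinuous and
$\inf F>0$, then there is a purely atomic measure $\mu$ on $\Ga$, with
unbounded support, such that $\mu\conv\nu=\nu'$.
\end{theorem}

\begin{remark}
This contains \cite[Theorem 0.1]{CM1}. There $X$ is also assumed to be
uniformly quasigeodesic and Gromov product bounded, and either the
action is quasiconvex cobounded or $\nu$ belongs to a bounded
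quasiconformal density. As in \cite{CM1}, $X$ need not be proper or
geodesic, and $\Ga$ need not be discrete or locally compact.
\end{remark}

\begin{corollary}\label{cor:bdry}
Take $F=1$ in Theorem \ref{thm:stat}. Then $(\La,\nu)$ is a
$\mu$-boundary. Moreover, for almost every path $(W_n)$ of the
$\mu$-random walk, $W_n\nu$ converges weakly to a point mass.
\end{corollary}

We keep the repeated subtraction of \cite{CM1}. What changes is the
construction of the function to be subtracted, which is where the
difficulty lies. In \cite{CM1} the derivatives are shown to satisfy a
list of ``spike'' axioms, by means of a shadow lemma and a decay
estimate for $\nu$. A Vitali cover is then chosen, coefficients are
assigned greedily, and the tails of the resulting sum are estimated
region by region. Here we take any finite set of orbit points, with no
condition on how their shadows overlap, and use as coefficients its
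weighted \emph{equilibrium measure} for the kernel
$e^{2\alpha(x\cdot y)}$. The lower and upper bounds for the sum then
take one application of the hyperbolic inequality each. Both tools are
classical in potential theory. The variational problem is that of Gauss
and Frostman \cite{Fr}, and the upper bound is the weak maximum
principle for quasimetric kernels (see \cite[Lemma 4.1]{GV}). We have
not found them applied to this problem before.

\begin{theorem}[Poisson Boundary]\label{thm:poisson}
Let $X$ be a proper geodesic $\delta$-hyperbolic space with base point
$p$, and let $\Ga$ be a closed nonelementary subgroup of $\Isom(X)$.
Assume that all geodesic rays from $p$ to $\La$ lie in a fixed bounded
neighborhood of $\Ga p$. Then for every continuous
$\alpha$-quasiconformal measure $\nu$ on $\La$ there is a probability
measure $\mu$ on $\Ga$ such that $(\La,\nu)$ is the Poisson boundary of
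$(\Ga,\mu)$.
\end{theorem}

\begin{remark}
This contains \cite[Theorem 0.4]{CM1}, where $X$ is CAT$(-\kappa)$,
$\Ga$ is locally compact, the convex hull of $\La$ lies in a bounded
neighborhood of an orbit, and the derivatives of $\nu$ satisfy a
Lipschitz condition. Indeed, CAT$(-\kappa)$ spaces are taken to be
proper in \cite[\S2]{CM1}, and a locally compact subgroup of $\Isom(X)$
is closed. Also, if $q$ is in the convex hull, then the ray from $q$ to
$z\in\La$ lies in the closure of the hull, and the ray from $p$ to $z$
stays within $d(p,q)$ of it.
\end{remark}

The proof in \cite{CM1} repeats the construction quantitatively, to
obtain finite first moment and entropy, and then applies Kaimanovich's
criterion \cite{Ka00}. We bypass these estimates, and accordingly we
make no claim about the moments of $\mu$. Instead we use Theorem
\ref{thm:stat} as a black box and show that a generic solution of
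$\mu\conv\nu=\nu$ works. The last step is a form of an argument of
Willis \cite{Wi} on ideals in group algebras, which descends from the
constructions of Rosenblatt \cite{Ro} and Kaimanovich and Vershik
\cite{KV} for amenable groups.

Section \ref{sec:background} fixes notation and Section
\ref{sec:equilibrium} constructs equilibrium potentials. Theorem
\ref{thm:stat} and its corollary are proved in Section \ref{sec:sums},
and Theorem \ref{thm:poisson} in Section \ref{sec:poisson}. Section
\ref{sec:free} illustrates the method on free groups. No result of
\cite{CM1} is used.

\section{Background on $\delta$-hyperbolic spaces}\label{sec:background}

\subsection{The Gromov product}
Fix $p\in X$. Write $|x|=d(p,x)$ and
$$(x\cdot y)=\tfrac12\big(|x|+|y|-d(x,y)\big),$$
and extend this product to $X\cup\pa X$ in the usual way
\cite[III.H.3]{BH}. We have $0\le(x\cdot y)\le|x|$ whenever $x\in X$.
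After doubling $\delta$,
\begin{equation}\label{eq:hyp}
(x\cdot y)\ge\min\{(x\cdot z),(z\cdot y)\}-\delta
\qquad\text{for all }x,y,z\in X\cup\pa X.
\end{equation}
For small $\eps>0$ the boundary $\pa X$ carries a complete metric
comparable to $e^{-\eps(y\cdot z)}$ \cite[\S6]{BS}.

Inside lengths, distances and products we write $\ga$ for the point
$\ga p$. The \emph{limit set} $\La$ is the closed set of all
$z\in\pa X$ with $\sup_{\ga\in\Ga}(\ga\cdot z)=\infty$. A point $z$
belongs to the \emph{radial limit set} $\La_r$ if there are
$\ga_i\in\Ga$ such that $|\ga_i|\to\infty$ and
$|\ga_i|-(\ga_i\cdot z)$ is bounded.

\subsection{Quasiconformal measures}

\begin{definition}
A finite nonzero Borel measure $\nu$ on $\La$ is a \emph{continuous
$\alpha$-quasiconformal measure} if each $\ga\nu$ has a continuous
density $f_\ga$ with respect to $\nu$, and there is $A\ge1$ such that
\begin{equation}\label{eq:qc}
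A^{-1}e^{2\alpha(\ga\cdot z)-\alpha|\ga|}\le f_\ga(z)\le
A\,e^{2\alpha(\ga\cdot z)-\alpha|\ga|}
\qquad(\ga\in\Ga,\ z\in\La).
\end{equation}
\end{definition}

This is the definition of \cite{CM1}, where $\ga^{-1}$ is written in
place of $\ga$. We always normalize $\nu(\La)=1$, so that
$\int f_\ga\,d\nu=1$. Put
$$k_\ga=e^{-\alpha|\ga|}f_\ga,\qquad
\rho(z)=\limsup_{|\ga|\to\infty}k_\ga(z).$$
By \eqref{eq:qc}, $k_\ga(z)$ is within a factor $A$ of
$e^{-2\alpha(|\ga|-(\ga\cdot z))}$. Hence $k_\ga\le A$, and $\rho(z)>0$
exactly when $z\in\La_r$. The function $\rho$ is Borel, being a
decreasing limit of lower semicontinuous functions.

\begin{lemma}\label{lem:support}
There are open sets $E_\ga\subset\La$ such that
$\ga\nu(E_\ga)\to1$ and $\operatorname{diam}E_\ga\to0$ as
$|\ga|\to\infty$. The measure $\nu$ has full support in $\La$, and
$\La$ is separable.
\end{lemma}

\begin{proof}
Let $E_\ga=\{f_\ga>e^{-\alpha|\ga|/2}\}$, so that
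$\ga\nu(E_\ga)\ge1-e^{-\alpha|\ga|/2}$. By \eqref{eq:qc},
$(\ga\cdot y)\ge|\ga|/4-(\log A)/2\alpha$ for $y\in E_\ga$. By
\eqref{eq:hyp} the diameters tend to $0$, and if
$(\ga_i\cdot z)\to\infty$ then each neighborhood of $z$ contains
$E_{\ga_i}$ for large $i$. These sets have positive $\nu$-measure, so
$\nu$ has full support. Every family of disjoint balls in $\La$ is
therefore countable, and $\La$ is separable.
\end{proof}

\section{Equilibrium potentials}\label{sec:equilibrium}

Put $K(x,y)=e^{2\alpha(x\cdot y)}$ and $B=e^{2\alpha\delta}$. The
following lemma does not involve $\nu$.

\begin{lemma}\label{lem:eq}
Let $S\subset\Ga$ be finite and nonempty, and let $w:S\to(0,\infty)$.
There are numbers $\la_y\ge0$, $y\in S$, such that the potential
$U=\sum_{y\in S}\la_yK(y,\cdot)$ has the following properties at every
$z\in\pa X$.
\begin{enumerate}
\item[a)] For every $x\in S$ we have
$U(z)\ge B^{-1}w(x)\,e^{-2\alpha|x|}K(x,z)$.
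\item[b)] For some $x\in S$ we have both $U(z)\le Bw(x)$ and
$U(z)\le K(x,z)\sum_y\la_y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $K\ge1$, the function
$$\sum_{x,y\in S}\la_x\la_yK(x,y)-2\sum_{x\in S}\la_xw(x)$$
tends to infinity at infinity in $[0,\infty)^S$. Let $\la$ be a point
where it attains its minimum. The partial derivative in $\la_x$ is
$2(U(x)-w(x))$, so
\begin{equation}\label{eq:frostman}
U(x)\ge w(x)\ \text{ for all }x\in S,\qquad
U(x)=w(x)\ \text{ if }\la_x>0.
\end{equation}
In particular $\la\ne0$.

For a), note that $(y\cdot x)$ and $(x\cdot z)$ are both at most $|x|$.
Thus \eqref{eq:hyp} gives
$(y\cdot z)\ge(y\cdot x)+(x\cdot z)-|x|-\delta$. Exponentiating and
summing against $\la_y$, we get
$U(z)\ge B^{-1}U(x)e^{-2\alpha|x|}K(x,z)$, and $U(x)\ge w(x)$.

For b), choose $x$ to maximize $(x\cdot z)$ among the points with
$\la_x>0$. The second inequality is then clear. Whenever $\la_y>0$,
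\eqref{eq:hyp} gives $(y\cdot x)\ge(y\cdot z)-\delta$. Hence
$U(z)\le BU(x)=Bw(x)$.
\end{proof}

\section{Positive sums of Radon--Nikodym derivatives}\label{sec:sums}

In this section $X$, $\Ga$ and $\nu$ are as in Theorem \ref{thm:stat},
so $\rho>0$ almost everywhere. Put $c=(4A^3B^2)^{-1}$.

\begin{proposition}\label{prop:sub}
Let $F$ be a bounded lower semicontinuous function on $\La$ with
$\inf F>0$, and let $n\ge0$. There is a finite nonnegative combination
$u$ of the functions $f_\ga$ with $|\ga|\ge n$ such that
$$u\le F/2\ \text{ on }\La\qquad\text{and}\qquad
\int u\,d\nu\ge c\int F\rho\,d\nu.$$
\end{proposition}

\begin{proof}
Let $M=\sup F$. For $N>0$ define
$$w_N(\ga)=\inf\{F(y):y\in\La,\ (\ga\cdot y)\ge N/3\},\qquad
v_N=\sup_{|\ga|\ge N}w_N(\ga)\,k_\ga,$$
where the infimum of the empty set is taken to be $M$.

We first choose $N$ and a finite set $S$. Let $z\in\La_r$, and take
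$\ga_i$ with $|\ga_i|\to\infty$ and $k_{\ga_i}(z)\to\rho(z)>0$. Then
$(\ga_i\cdot z)\to\infty$. So for large $i$, by \eqref{eq:hyp}, the
condition $(\ga_i\cdot y)\ge N/3$ implies $(y\cdot z)\ge N/3-\delta$.
Therefore
$$v_N(z)\ge\rho(z)\,\inf\{F(y):(y\cdot z)\ge N/3-\delta\}.$$
By lower semicontinuity, the right side tends to $\rho(z)F(z)$ as
$N\to\infty$. By Fatou's lemma we can fix $N\ge n$ so large that
$$\int v_N\,d\nu>\frac12\int F\rho\,d\nu\qquad\text{and}\qquad
AMe^{-\alpha N/3}\le\inf F.$$
On a separable metric space, a supremum of continuous functions is the
supremum of countably many of them. So by monotone convergence there is
a finite set $S\subset\{|\ga|\ge N\}$ with
\begin{equation}\label{eq:S}
\int\max_{\ga\in S}w_N(\ga)k_\ga\;d\nu>\frac12\int F\rho\,d\nu.
\end{equation}

Apply Lemma \ref{lem:eq} to $S$ and $w_N$, and put
$u_0=\sum_{\ga\in S}\la_\ga e^{\alpha|\ga|}f_\ga$. By \eqref{eq:qc} we
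have $A^{-1}U\le u_0\le AU$ on $\La$. Part a) and \eqref{eq:qc} give
\begin{equation}\label{eq:lower}
u_0\ge(A^2B)^{-1}\max_{\ga\in S}w_N(\ga)k_\ga.
\end{equation}
Part b) gives $u_0\le ABM$. Since each $f_\ga$ has integral $1$, it
follows that
$$e^{\alpha N}\sum_{\ga\in S}\la_\ga\le\int u_0\,d\nu\le ABM.$$
Now let $z\in\La$ and take $x$ as in b). If $(x\cdot z)\ge N/3$, then
$U(z)\le Bw_N(x)\le BF(z)$. If not, then
$$U(z)\le e^{2\alpha N/3}\sum_{\ga\in S}\la_\ga\le
ABMe^{-\alpha N/3}\le BF(z).$$
Thus $u_0\le ABF$ everywhere. By \eqref{eq:S} and \eqref{eq:lower}, the
function $u=u_0/(2AB)$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stat}]
We must write $F=\sum_\ga\mu(\ga)f_\ga$ almost everywhere, with
$\mu(\ga)\ge0$. Suppose first that $F$ is bounded. Put $F_1=F$ and
$F_{n+1}=F_n-u_n$, where $u_n$ is given by Proposition \ref{prop:sub}
for $F_n$ and $n$. The recursion can be continued because $F_{n+1}$ is
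lower semicontinuous and $F_n/2\le F_{n+1}\le F_n$. The $F_n$ decrease
to a limit $F_\infty\ge0$, and
$$c\int F_\infty\rho\,d\nu\le c\int F_n\rho\,d\nu\le\int u_n\,d\nu
\longrightarrow0,$$
since $\sum u_n\le F$. As $\rho>0$ almost everywhere, $F_\infty=0$
almost everywhere. Thus $F=\sum u_n$ almost everywhere, and collecting
coefficients gives $\mu$. Its support is unbounded because each $u_n$
is nonzero and involves only elements with $|\ga|\ge n$.

For general $F$, let $m=\inf F$ and apply the bounded case to each term
of
\begin{equation*}
F=\sum_{j\ge0}\Big(\min\{(F-m-j)^+,1\}+2^{-j-1}m\Big).\qedhere
\end{equation*}
\end{proof}

The corollary follows from Furstenberg's martingale argument
\cite{Fu73}, which we include because $\La$ need not be compact.

\begin{proof}[Proof of Corollary \ref{cor:bdry}]
Comparing masses shows that $\mu$ is a probability measure. Let
$W_n=g_1\cdots g_n$, where the $g_i$ are independent with law $\mu$.
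For bounded Borel $\phi$, the sequence $h_\phi(W_n)$ is a bounded
martingale. Since $\La$ is complete and separable, there are compact
sets $Y_j$ with $\nu(\La\setminus Y_j)\le4^{-j}$. By Doob's inequality,
$\sup_nW_n\nu(\La\setminus Y_j)>2^{-j}$ with probability at most
$2^{-j}$. So the sequence $W_n\nu$ is almost surely tight. Applying
martingale convergence to a countable determining family of continuous
functions, we see that it almost surely converges weakly.

The support of $\mu$ is unbounded, so almost surely $|g_n|$ is
unbounded, and hence so is $|W_n|$. By Lemma \ref{lem:support} the weak
limit is a point mass, say at $Z$. The identity
$h_\phi(W_n)=\mathbb E[\phi(Z)\mid g_1,\dots,g_n]$ holds for bounded
continuous $\phi$, and hence for bounded Borel $\phi$. Thus $Z$ has law
$\nu$ and $h_\phi(W_n)\to\phi(Z)$ almost surely. This gives
$\sup|h_\phi|\ge\norm{\phi}_\infty$, and the reverse inequality is
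trivial.
\end{proof}

\section{The Poisson boundary}\label{sec:poisson}

We now assume the hypotheses of Theorem \ref{thm:poisson}. The group
$\Ga$ is locally compact and second countable, and for $R>0$ the set
$\{|g|\le R\}$ is a compact neighborhood of the identity. Let $dg$ be a
left Haar measure. The function $f_g(z)$ is jointly Borel, since it is
the limit as $r\to0$ of the ratio of the integrals, against $g\nu$ and
$\nu$, of a tent function of radius $r$ at $z$. We write $a\lesssim b$
if $a\le Cb$ with $C$ depending only on $X$, $p$, $\Ga$, $\nu$ and the
Haar measure.

By hypothesis there is a constant $D$ with the following property. For
each $z\in\La$ and each integer $t\ge0$ we can choose
$\ga_t=\ga_t(z)\in\Ga$ within distance $D$ of the point at time $t$ on
a ray from $p$ to $z$. Then
\begin{equation}\label{eq:ray}
\big||\ga_t|-t\big|\le D,\qquad(\ga_t\cdot z)\ge t-D.
\end{equation}
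In particular $\La_r=\La$, so Theorem \ref{thm:stat} and Corollary
\ref{cor:bdry} apply.

\subsection{Integrals over balls}
The growth bound in the next proof is the usual shadow argument of
Sullivan \cite{Su} and Coornaert \cite{Co}.

\begin{lemma}\label{lem:balls}
There is a constant $C_0$ such that for all $z\in\La$,
$$\int_{|g|\le L}k_g(z)\,dg\le C_0L\qquad\text{and}\qquad
\int_{R\le|g|\le L-R}k_g(z)^2\,dg\ge L/C_0.$$
The first inequality holds for all $L\ge1$, and the second for all $L$
sufficiently large in terms of $R$.
\end{lemma}

\begin{proof}
By \eqref{eq:ray}, $k_g(z)\gtrsim1$ on the sets
$\{g:d(g,\ga_t)\le1\}$. These sets all have the same positive Haar
measure, and they are disjoint as $t$ runs over the multiples of an
integer greater than $2D+2$. This gives the second inequality.

For the first, let $t=\lfloor(g\cdot z)\rfloor\le|g|$. By
\eqref{eq:hyp} and \eqref{eq:ray}, $(g\cdot\ga_t)\ge t-D-\delta$, and
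so
\begin{equation}\label{eq:near}
d(g,\ga_t)\le|g|-(g\cdot z)+3D+2\delta+1.
\end{equation}
Thus $k_g(z)\lesssim\sum_{0\le t\le L}e^{-2\alpha d(g,\ga_t)}$ for
$|g|\le L$. By left invariance it remains to show that
$\int e^{-2\alpha|g|}\,dg<\infty$.

Fix a constant $T$ and nonempty open sets $V_1,V_2\subset\La$ with
$(y_1\cdot y_2)\le T$ for all $y_i\in V_i$. Given $g$, by
\eqref{eq:hyp} we have $(g^{-1}\cdot y)\le T+\delta$ throughout one of
the two sets, say $V$. On $V$ the function $f_{g^{-1}}$ is comparable
to $e^{-\alpha|g|}$. Since $\nu(gV)=\int_Vf_{g^{-1}}\,d\nu$ and
$f_g(gy)=1/f_{g^{-1}}(y)$, there is $c_1>0$, independent of $g$, with
$$\nu\{k_g\ge c_1\}\ge\nu(gV)\gtrsim e^{-\alpha|g|}.$$
On the other hand, fix $z$ and an integer $n\ge0$. If $n\le|g|<n+1$ and
$k_g(z)\ge c_1$, then $|g|-(g\cdot z)$ is bounded, so $g$ is within a
bounded distance of $\ga_n(z)$ by \eqref{eq:near}. The set of such $g$
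thus has Haar measure $\lesssim1$. By Fubini's theorem the set
$\{n\le|g|<n+1\}$ has Haar measure $\lesssim e^{\alpha n}$, which
suffices.
\end{proof}

\subsection{Cancellation}
Let $\FF$ be the set of Borel probability measures $\sigma$ on $\Ga$
with $\sigma\conv\nu=\nu$. It is convex, closed under convolution, and
complete in the total variation norm. Regard real functions in
$L^1(\Ga)$ as signed measures, and put
$$J=\{\theta\in L^1(\Ga):\theta\conv\nu=0\}.$$
Then $J\conv\FF\subset J$.

\begin{lemma}\label{lem:cancel}
For every $\theta\in J$ we have
$\inf_{\sigma\in\FF}\norm{\theta\conv\sigma}_1=0$. Moreover, $\FF$
contains a measure which is not singular to Haar measure.
\end{lemma}

\begin{proof}
For $L\ge1$ let $\sigma_L$ be the measure with density
$(2C_0L)^{-1}e^{-\alpha|g|}$ on $\{|g|\le L\}$. By Lemma
\ref{lem:balls}, $\sigma_L\conv\nu=\Phi\nu$ with $\Phi\le1/2$, and
$\Phi$ is continuous by dominated convergence. Theorem \ref{thm:stat},
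applied to $1-\Phi$, therefore completes $\sigma_L$ to a measure
$\sigma\in\FF$ with $\sigma\ge\sigma_L$. This proves the second
assertion. For the first, we show that
$\norm{\theta\conv\sigma}_1\le(1-c_2)\norm{\theta}_1$ for large $L$,
where $c_2>0$ does not depend on $\theta$. As $\theta\conv\sigma\in J$,
this can be iterated.

Since $\int\theta\,dg=0$, we may assume that the positive and negative
parts $\theta_\pm$ are probability densities. As $R\to\infty$, the
functions
$$\psi_\pm(z)=\int_{|x|\le R}\theta_\pm(x)f_x(z)\,dx$$
increase almost everywhere to the density of
$\theta_+\conv\nu=\theta_-\conv\nu$. Fix $R$ so that
$\psi=\min\{\psi_+,\psi_-\}$ has integral at least $1/2$.

Let $|x|\le R\le|g|\le L-R$ and $z\in\La$. Then $|x^{-1}g|\le L$. Both
$(x\cdot z)$ and $(g\cdot z)$ are at most $|g|$, so \eqref{eq:hyp}
gives $(x\cdot g)\ge(x\cdot z)+(g\cdot z)-|g|-\delta$. Hence
$$e^{-\alpha|x^{-1}g|}=e^{2\alpha(x\cdot g)-\alpha|x|-\alpha|g|}
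\gtrsim f_x(z)\,e^{-\alpha|g|}k_g(z).$$
Integrating against $\theta_\pm(x)\,dx$, we obtain
$$m(g):=\min_\pm\,(\theta_\pm\conv\sigma_L)(g)\gtrsim
L^{-1}\psi(z)\,e^{-\alpha|g|}k_g(z).$$
Average this over $z$ with respect to the probability measure $f_g\nu$,
and then integrate over $g$. For large $L$, Lemma \ref{lem:balls} gives
$$\int m\,dg\gtrsim\frac1L\int\psi(z)\int_{R\le|g|\le L-R}k_g(z)^2\,dg
\,d\nu(z)\ge\frac1{2C_0}.$$
So $\int m\,dg\ge c_2$ for a constant $c_2>0$. The probability
densities $\theta_\pm\conv\sigma$ both dominate $m$, and therefore
$\norm{\theta\conv\sigma}_1\le2(1-c_2)=(1-c_2)\norm\theta_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poisson}]
For $\mu\in\FF$ let $J_\mu$ be the closure of
$\{\eta-\eta\conv\mu:\eta\in L^1(\Ga)\}$. For $\theta\in J$ and
$\eps>0$, the set
$$\{\mu\in\FF:\operatorname{dist}(\theta,J_\mu)<\eps\}$$
is open in $\FF$. We claim that it is dense. Given $\mu_0\in\FF$ and
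$0<t<1$, put $\pi=t\sum_{n\ge0}(1-t)^n\mu_0^{\conv n}\in\FF$. By Lemma
\ref{lem:cancel} there is $\sigma\in\FF$ with
$\norm{\theta\conv\pi\conv\sigma}_1<\eps$. For
$\mu=(1-t)\mu_0+t\sigma$ and $\eta=t^{-1}\theta\conv\pi$ we have
$$\eta-\eta\conv\mu=\theta-\theta\conv\pi\conv\sigma.$$
So $\mu$ lies in the set, and $\norm{\mu-\mu_0}\le2t$. This proves the
claim. The measures which are not singular to Haar measure also form an
open subset of $\FF$, and it is dense by convexity and Lemma
\ref{lem:cancel}. Since $J$ is separable, Baire's theorem yields a
measure $\mu\in\FF$, not singular to Haar measure, with
$J\subset J_\mu$.

The operator $P:L^1(\Ga)\to L^1(\La,\nu)$ given by
$P\theta=\int\theta(g)f_g\,dg$ has kernel $J$, and its adjoint is
$\phi\mapsto h_\phi$. Each $h_\phi$ is continuous, as one sees by
approximating $\phi$ in $L^1(\nu)$ by continuous functions and using
$f_g\le Ae^{\alpha|g|}$. Corollary \ref{cor:bdry} gives
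$\sup|h_\phi|=\norm\phi_\infty$, a statement which does not involve
$\mu$. So $P^*$ is an isometry and has closed range. By Banach's closed
range theorem, that range is the annihilator of $\ker P=J$.

Now let $h$ be a bounded Borel $\mu$-harmonic function. It annihilates
$J_\mu$, and hence $J$. So $h=h_\phi$ almost everywhere for some
$\phi\in L^\infty(\La,\nu)$. The difference $h-h_\phi$ is
$\mu$-harmonic and vanishes almost everywhere. Thus
$\sup|h-h_\phi|\le s\sup|h-h_\phi|$, where $s<1$ is the mass of the
singular part of $\mu$. Therefore $h=h_\phi$ everywhere.
\end{proof}

\section{An example: free groups}\label{sec:free}

When $A=B=1$, Lemma \ref{lem:eq} can solve the stationarity equation in
a single step. Let $X$ be the Cayley tree of a finitely generated
nonabelian free group $\Ga$, with arbitrary positive lengths assigned
to the generators, and let $p$ be the identity. Let $\nu$ be the
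Patterson--Sullivan measure at $p$, for which $\delta=0$ and
$f_\ga=e^{-\alpha|\ga|}K(\ga,\cdot)$. Take any finite set $S\subset\Ga$
which meets every ray from $p$, and take $w=1$.

Part b) of Lemma \ref{lem:eq} gives $U\le1$ on $\pa X$. Part a),
applied to a point $x\in S$ on the ray to $z$, gives $U(z)\ge1$. Thus
$U=1$ on $\pa X$. In other words, $\mu(\ga)=\la_\ga e^{\alpha|\ga|}$
defines a probability measure on $S$ with $\mu\conv\nu=\nu$. When $S$
consists of the generators and their inverses, this recovers the known
fact that $\nu$ is the harmonic measure of a nearest neighbor random
walk; see \cite{Ka26} and the references there.

\begin{thebibliography}{CM07b}

\bibitem[BH99]{BH}
M.~R. Bridson and A.~Haefliger, \emph{Metric spaces of non-positive
curvature}, Grundlehren Math. Wiss. 319, Springer, 1999.

\bibitem[BS00]{BS}
M.~Bonk and O.~Schramm, \emph{Embeddings of Gromov hyperbolic spaces},
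Geom. Funct. Anal. \textbf{10} (2000), 266--306.

\bibitem[BW89]{BW}
F.~F. Bonsall and D.~Walsh, \emph{Vanishing $l^1$-sums of the Poisson
kernel, and sums with positive coefficients}, Proc. Edinburgh Math.
Soc. (2) \textbf{32} (1989), 431--447.

\bibitem[CM07a]{CM1}
C.~Connell and R.~Muchnik, \emph{Harmonicity of quasiconformal measures
and Poisson boundaries of hyperbolic spaces}, Geom. Funct. Anal.
\textbf{17} (2007), 707--769. Numbering refers to arXiv:math/0408355.

\bibitem[CM07b]{CM2}
C.~Connell and R.~Muchnik, \emph{Harmonicity of Gibbs measures}, Duke
Math. J. \textbf{137} (2007), 461--509.

\bibitem[Coo93]{Co}
M.~Coornaert, \emph{Mesures de Patterson--Sullivan sur le bord d'un
espace hyperbolique au sens de Gromov}, Pacific J. Math. \textbf{159}
(1993), 241--270.

\bibitem[ER26]{ER}
A.~Eskin and K.~Rafi, \emph{Thurston measure is stationary with
exponential Teichm\"uller moment}, arXiv:2611.26798.

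\bibitem[Fro35]{Fr}
O.~Frostman, \emph{Potentiel d'\'equilibre et capacit\'e des
ensembles}, Medd. Lunds Univ. Mat. Sem. \textbf{3} (1935), 1--118.

\bibitem[Fur71]{Fu71}
H.~Furstenberg, \emph{Random walks and discrete subgroups of Lie
groups}, Advances in Probability and Related Topics, vol.~1, Dekker,
1971, pp.~1--63.

\bibitem[Fur73]{Fu73}
H.~Furstenberg, \emph{Boundary theory and stochastic processes on
homogeneous spaces}, Proc. Sympos. Pure Math. 26, Amer. Math. Soc.,
1973, pp.~193--229.

\bibitem[GV17]{GV}
A.~Grigor'yan and I.~Verbitsky, \emph{Pointwise estimates of solutions
to nonlinear equations for nonlocal operators}, arXiv:1707.09596.

\bibitem[HL90]{HL}
W.~K. Hayman and T.~J. Lyons, \emph{Bases for positive continuous
functions}, J. London Math. Soc. (2) \textbf{42} (1990), 292--308.

\bibitem[Kai00]{Ka00}
V.~A. Kaimanovich, \emph{The Poisson formula for groups with hyperbolic
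properties}, Ann. of Math. (2) \textbf{152} (2000), 659--692.

\bibitem[Kai26]{Ka26}
V.~A. Kaimanovich, \emph{Quasi-product and multiplicative Markov
measures, Radon--Nikodym problem, random walks: the free group case},
arXiv:2611.18853.

\bibitem[KV83]{KV}
V.~A. Kaimanovich and A.~M. Vershik, \emph{Random walks on discrete
groups: boundary and entropy}, Ann. Probab. \textbf{11} (1983),
457--490.

\bibitem[Lec23]{Le}
G.~Leclerc, \emph{Fourier decay of equilibrium states on hyperbolic
surfaces}, arXiv:2307.10755.

\bibitem[LNP21]{LNP}
J.~Li, F.~Naud and W.~Pan, \emph{Kleinian Schottky groups,
Patterson--Sullivan measures, and Fourier decay}, with an appendix by
J.~Li, Duke Math. J. \textbf{170} (2021), 775--825.

\bibitem[Ros81]{Ro}
J.~Rosenblatt, \emph{Ergodic and mixing random walks on locally compact
groups}, Math. Ann. \textbf{257} (1981), 31--42.

\bibitem[Sul79]{Su}
D.~Sullivan, \emph{The density at infinity of a discrete group of
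hyperbolic motions}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{50}
(1979), 171--202.

\bibitem[Wil90]{Wi}
G.~A. Willis, \emph{Probability measures on groups and some related
ideals in group algebras}, J. Funct. Anal. \textbf{92} (1990),
202--263.

\end{thebibliography}

\end{document}
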